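\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title[Sylvester equations with normal coefficients]{Sylvester equations and spectral subspaces for normal operators: the Fourier constant is not sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $A$ and $B$ are normal operators whose spectra are at distance $\delta$, then $\delta\Vert X\Vert\le c\Vert AX-XB\Vert$ with $c=2.903887\ldots$, by work of Bhatia, Davis, McIntosh and Koosis and of H\"ormander and Bernhardsson. This constant solves an extremal problem for the Fourier transform, and its analogue for self-adjoint operators is known to be optimal. We prove that it is not optimal for normal operators, either in this inequality or in the corresponding bound for spectral projections. We also find the exact constants when the spectra lie in the odd and the even Gaussian integers. They give the lower bounds $2.4198\ldots$ and $\pi/\sqrt2$ for the two general inequalities.
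\end{abstract}
\maketitle

\section{Introduction}
In what follows $A$ and $B$ are bounded normal operators on Hilbert spaces $\mathcal H_1$ and $\mathcal H_2$, and $\delta=\dist[\sigma(A),\sigma(B)]$ is positive. The Sylvester equation $AX-XB=Y$ then has a unique bounded solution $X:\mathcal H_2\to\mathcal H_1$ for every bounded $Y$. It is the linear part of the Riccati equation for the angular operator of an invariant subspace. We write $c_S$ for the smallest constant such that
\begin{equation}\label{syl}
\delta\Vert X\Vert\le c_S\Vert AX-XB\Vert
\end{equation}
for all $A$, $B$ and $X$. Next let $M$ and $N$ be bounded normal operators on one Hilbert space, with spectral measures $E_M$ and $E_N$. We write $c_P$ for the smallest constant such that
\begin{equation}\label{proj}
\dist[S,T]\,\Vert E_M(S)E_N(T)\Vert\le c_P\Vert M-N\Vert
\end{equation}
for all $M$, $N$ and all Borel sets $S,T\subset\C$. This is the $\sin\Theta$ theorem for normal operators, with no restriction on the shape of the two sets.

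Both inequalities are due to Bhatia, Davis and McIntosh \cite{BDM}; see also \cite[Chapter VII]{Bh} and the survey \cite{BR}. They proved that $c_P\le c_S\le c_F<\infty$, where
\begin{equation}\label{fourier}
c_F=\inf\big\{\Vert f\Vert_{L^1(\C)}:\ \hat f(z)=1/z\ \text{ for }|z|\ge1\big\}.
\end{equation}
Bhatia, Davis and Koosis \cite{BDK} showed that $c_F<2.91$, and H\"ormander and Bernhardsson \cite{HB} computed $c_F=2.903887\ldots$. The extremal function has recently been characterised by Bondarenko, Ortega-Cerd\`a, Radchenko and Seip \cite{BORS}. For self-adjoint operators, \eqref{fourier} is replaced by a problem on the real line whose value is $\pi/2$, and McEachin proved that $\pi/2$ is the best constant in both inequalities \cite{M1,M2}. Thus the Fourier method loses nothing in the self-adjoint case. Whether the same is true for normal operators has, to our knowledge, remained open. Particular cases were studied in \cite{M3}, but we know of no upper bound smaller than $c_F$, and of no lower bound as large as $2$.

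We answer this question in the negative. In Section 2 we show that the phase of an extremal kernel in \eqref{fourier} contains frequencies at the points of a whole circle. In Section 3 we deduce that $c_S<c_F$. The reason is that a nearly extremal $Y$ would have to contain three of these frequencies, $z_1$, $z_2$ and $z_3$, with $z_1-z_2+z_3=0$. A product of the three corresponding parts of $Y$ would then join points of $\sigma(A)$ and $\sigma(B)$ which are too close together. In the last section we treat spectra arranged as the two colours of a chessboard. There both problems can be solved exactly, and we arrive at
\[
2.4198\ldots=\frac{\Gamma(\frac18)^2\,\Gamma(\frac38)^2}{4\sqrt{2\pi}\,\Gamma(\frac14)^2}\le c_S<c_F
\qquad\text{and}\qquad
\frac{\pi}{\sqrt2}\le c_P<c_F .
\]
The values of $c_S$ and $c_P$ are not determined here. Our lower bound for $c_F-c_S$ is expressed in terms of the extremal kernel, and we have not evaluated it numerically.

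\subsection{Sylvester equations and Fourier transforms}
We identify $\C$ with $\mathbb R^2$, put $\xi\cdot z=\Re(\xi\bar z)$, and denote Lebesgue measure by $d\xi$. The open disc with centre $z$ and radius $r$ is $D(z,r)$. Our Fourier transform is $\hat f(z)=\int f(\xi)e^{-i\xi\cdot z}\,d\xi$. A function $f\in L^1(\C)$ is called \emph{admissible} if $\hat f(z)=1/z$ for $|z|\ge1$.

To prove \eqref{syl} with a given constant, it is enough to consider operators with finite spectra. Indeed, by the spectral theorem, $A$ and $B$ are norm limits of normal operators with finite spectra contained in $\sigma(A)$ and $\sigma(B)$. After scaling we may also assume that $\delta\ge1$. Let then
\[
A=\sum_{a\in\sigma(A)}aP_a,\qquad B=\sum_{b\in\sigma(B)}bQ_b
\]
be the spectral decompositions. For $Y:\mathcal H_2\to\mathcal H_1$ we set
\begin{equation}\label{orbit}
Y(\xi)=\sum_{a,b}e^{-i\xi\cdot(a-b)}P_aYQ_b .
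\end{equation}
This is $Y$ multiplied on each side by a unitary operator, so $\Vert Y(\xi)\Vert=\Vert Y\Vert$. For $\varphi\in L^1(\C)$ put
\begin{equation}\label{filter}
Y_\varphi=\int\varphi(\xi)Y(\xi)\,d\xi=\sum_{a,b}\hat\varphi(a-b)P_aYQ_b .
\end{equation}
Clearly $\Vert Y_\varphi\Vert\le\Vert\varphi\Vert_1\Vert Y\Vert$. If $Y=AX-XB$, then $P_aYQ_b=(a-b)P_aXQ_b$, and hence
\begin{equation}\label{solution}
X=Y_f\quad\text{for every admissible }f.
\end{equation}
This is the proof in \cite{BDM} that $c_S\le c_F$.

For \eqref{proj}, let $A$ and $B$ be the restrictions of $M$ and $N$ to the ranges of $E_M(S)$ and $E_N(T)$. Regard $X=E_M(S)E_N(T)$ as an operator from the second range to the first. Then
\begin{equation}\label{twosided}
\begin{split}
AX-XB&=E_M(S)(M-N)E_N(T),\\
A^*X-XB^*&=E_M(S)(M-N)^*E_N(T).
\end{split}
\end{equation}
The first identity gives $c_P\le c_S$.

\section{Extremal kernels}
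The following proposition contains all that we need about the minimiser in \eqref{fourier}. Much more is known \cite{BDK,HB,BORS}, but a direct proof is short.

\begin{prop}\label{kernel}
There is an admissible $f$ with $\Vert f\Vert_1=c_F$ such that $f\ne0$ almost everywhere and
\begin{equation}\label{equiv}
f(e^{i\theta}\xi)=e^{-i\theta}f(\xi)\quad\text{for all }\theta\in\mathbb R .
\end{equation}
\end{prop}
\begin{proof}
Let $f_1,f_2,\dots$ be a minimising sequence, and put $h_n=f_n-f_1$. The functions $\hat h_n$ are uniformly bounded and vanish outside $D(0,1)$. A subsequence therefore converges weak-$*$ in $L^\infty$ to a function $w$ which vanishes outside $D(0,1)$. By Fourier inversion, the continuous representatives of $h_n$ converge pointwise along this subsequence to the inverse transform $h$ of $w$. Fatou's lemma gives $\Vert f_1+h\Vert_1\le c_F$. In particular $h\in L^1$, so $\hat h$ is continuous and vanishes for $|z|\ge1$. Hence $f=f_1+h$ is an admissible minimiser.

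For each $\theta$, the function $e^{i\theta}f(e^{i\theta}\xi)$ has transform $e^{i\theta}\hat f(e^{i\theta}z)$, and is also an admissible minimiser. Averaging over $\theta$ produces a minimiser which satisfies \eqref{equiv}. We again call it $f$.

The transform of $2\bar\partial f$ is $iz\hat f(z)$, which differs from the constant $i$ by a continuous function with compact support. Thus $2\bar\partial f=i\delta_0+k$, where $\delta_0$ is the Dirac measure and $k$ is real analytic on $\C$. Since $\bar\partial$ is elliptic with constant coefficients, $f$ is real analytic on the connected set $\C\setminus\{0\}$. It is not identically zero, so its zeros form a null set.
\end{proof}

We fix this $f$ and put $\psi=\bar f/|f|$. Then $|f|$ is radial, and almost everywhere
\begin{equation}\label{phase}
|\psi|=1,\qquad f=|f|\bar\psi,\qquad\psi(e^{i\theta}\xi)=e^{i\theta}\psi(\xi).
\end{equation}

\begin{prop}\label{triple}
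There are $z_1,z_2,z_3\in\C$ with $z_1-z_2+z_3=0$, and Schwartz functions $\varphi_1,\varphi_2,\varphi_3$, such that
\begin{equation}\label{tests}
\operatorname{supp}\hat\varphi_j\subset D(z_j,\tfrac13)\quad\text{and}\quad\int\varphi_j\psi\,d\xi=1\qquad(j=1,2,3).
\end{equation}
Moreover, $|\varphi_1|$ and $|\varphi_3|$ are rotations of $|\varphi_2|$ about the origin.
\end{prop}
\begin{proof}
Consider the tempered distribution $\hat\varphi\mapsto\int\varphi\psi\,d\xi$. If its support were contained in $\{0\}$, then $\psi$ would be a polynomial. Being bounded, it would be constant, which contradicts \eqref{phase}. So the support contains a point $z_2\ne0$, and there is a Schwartz function $\varphi_2$ which satisfies \eqref{tests}.

Put $\varphi^\theta(\xi)=e^{-i\theta}\varphi_2(e^{-i\theta}\xi)$. Its transform is supported in $D(e^{i\theta}z_2,\frac13)$, and $\int\varphi^\theta\psi\,d\xi=1$ by \eqref{phase}. We take
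\[
\varphi_1=\varphi^{\pi/3},\qquad\varphi_3=\varphi^{-\pi/3},\qquad z_1=e^{i\pi/3}z_2,\qquad z_3=e^{-i\pi/3}z_2 .
\]
Then $z_1+z_3=z_2$, as required.
\end{proof}

Let $L=\Vert\varphi_2\Vert_1$, and note that $L\ge1$ by \eqref{tests}. Since $f\ne0$ almost everywhere, dominated convergence provides a number $R>0$ with
\begin{equation}\label{tail}
\int_{\{|\varphi_j|>R|f|\}}|\varphi_j|\,d\xi\le\frac1{12L^2}\qquad(j=1,2,3).
\end{equation}
The numbers $L$ and $R$ do not depend on any operators.

\section{Spectral separation and upper bounds}
The proof of \eqref{solution} uses the separation of the spectra only for $Y$ itself. However, $Y_\varphi Y_{\varphi'}^*Y_{\varphi''}$ also maps $\mathcal H_2$ to $\mathcal H_1$, and the separation applies to this product as well.

\begin{prop}\label{vanish}
Suppose that $A$ and $B$ have finite spectra and that $\delta\ge1$. Then
\[
Y_{\varphi_1}Y_{\varphi_2}^*Y_{\varphi_3}=0
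\]
for every bounded $Y:\mathcal H_2\to\mathcal H_1$.
\end{prop}
\begin{proof}
By \eqref{filter}, the product equals
\[
\sum_{a,a'\in\sigma(A)}\ \sum_{b,b'\in\sigma(B)}
\hat\varphi_1(a-b')\,\overline{\hat\varphi_2(a'-b')}\,\hat\varphi_3(a'-b)\;P_aYQ_{b'}Y^*P_{a'}YQ_b .
\]
We have $a-b=(a-b')-(a'-b')+(a'-b)$. If the scalar coefficient of a term is non-zero, then \eqref{tests} gives
\[
|a-b|=|a-b-(z_1-z_2+z_3)|<\tfrac13+\tfrac13+\tfrac13=1 .
\]
This is impossible, because $\delta\ge1$.
\end{proof}

\begin{thm}\label{main}
With $L$ and $R$ as in \eqref{tail},
\[
c_P\le c_S\le c_F-\frac1{72L^5R}.
\]
In particular, $c_F$ is not the best constant in \eqref{syl} or in \eqref{proj}.
\end{thm}
\begin{proof}
As explained in Section 1.1, we may suppose that the spectra are finite, that $\delta\ge1$, and that $Y=AX-XB$ has norm one. Let $u\in\mathcal H_1$ and $v\in\mathcal H_2$ be unit vectors, and put
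\[
\varepsilon=c_F-\Re\langle Xv,u\rangle .
\]
It suffices to show that $\varepsilon\ge1/(72L^5R)$.

The operator $W(\xi)=\overline{\psi(\xi)}\,Y(\xi)$ is a contraction, so the function
\[
d(\xi)=1-\Re\langle W(\xi)v,u\rangle
\]
takes values in $[0,2]$. From \eqref{solution} and \eqref{phase} we obtain
\begin{equation}\label{deficit}
\int|f|\,d\;d\xi=\varepsilon .
\end{equation}
Expanding the squares gives $\Vert Wv-u\Vert^2\le2d$ and $\Vert W^*u-v\Vert^2\le2d$. Equivalently,
\[
\Vert Y(\xi)v-\psi(\xi)u\Vert\le\sqrt{2d(\xi)}\quad\text{and}\quad
\Vert Y(\xi)^*u-\overline{\psi(\xi)}v\Vert\le\sqrt{2d(\xi)} .
\]
Write $Y_j=Y_{\varphi_j}$. Since $\int\varphi_j\psi\,d\xi=1$, we have
\[
Y_jv-u=\int\varphi_j\big(Y(\xi)v-\psi u\big)\,d\xi,\qquad
Y_j^*u-v=\int\bar\varphi_j\big(Y(\xi)^*u-\bar\psi v\big)\,d\xi .
\]
Both vectors therefore have norm at most $\int|\varphi_j|\sqrt{2d}\,d\xi$. On the set where $|\varphi_j|\le R|f|$ we estimate this integral by the Cauchy--Schwarz inequality and \eqref{deficit}. On the complement we use $\sqrt{2d}\le2$ and \eqref{tail}. The result is
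\begin{equation}\label{eta}
\max\big\{\Vert Y_jv-u\Vert,\ \Vert Y_j^*u-v\Vert\big\}\le\eta:=\sqrt{2LR\varepsilon}+\frac1{6L^2}.
\end{equation}

By Proposition \ref{vanish},
\[
-u=Y_1Y_2^*Y_3v-u=Y_1Y_2^*(Y_3v-u)+Y_1(Y_2^*u-v)+(Y_1v-u).
\]
As $\Vert Y_j\Vert\le L$ and $L\ge1$, it follows from \eqref{eta} that
\[
1\le(L^2+L+1)\eta\le3L^2\eta .
\]
Hence $\sqrt{2LR\varepsilon}\ge1/(6L^2)$, which is the required inequality.
\end{proof}

The improvement carries over to other norms by the usual duality argument.

\begin{cor}
Let $A$ and $B$ be normal matrices. Then \eqref{syl} holds, with the same constant $c_S<c_F$, in every unitarily invariant norm.
\end{cor}
\begin{proof}
Let $\mathcal S$ be the map which sends $AX-XB$ to $X$. Its adjoint for the pairing $\operatorname{tr}(XZ)$ sends $ZA-BZ$ to $Z$. By \eqref{syl}, with $A$ and $B$ exchanged, this adjoint has norm at most $c_S/\delta$ for the operator norm. Hence $\mathcal S$ has norm at most $c_S/\delta$ for both the operator norm and the trace norm $\Vert\cdot\Vert_{\rm tr}$.

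The $k$th Ky Fan norm of $Y$ is the minimum of $\Vert Y'\Vert_{\rm tr}+k\Vert Y''\Vert$ over all decompositions $Y=Y'+Y''$. The bound therefore holds for all Ky Fan norms, and Fan's dominance theorem completes the proof; see \cite[Section IV.2]{Bh}.
\end{proof}

\begin{rem}
The proof of Theorem \ref{main} shows why the self-adjoint case is different. There the phase of the extremal kernel is a square wave, whose frequencies are the odd integers. A combination $z_1-z_2+z_3$ of odd integers is again odd, so it never enters the gap. In the plane, rotational symmetry forces a whole circle of frequencies, and a circle always contains a triple as in Proposition \ref{triple}.
\end{rem}

\section{An example from the Gaussian integers}
Let $\Lambda_0$ and $\Lambda_1$ be the sets of Gaussian integers $m+in$ for which $m+n$ is even and odd, respectively. Their distance is one. We shall place $\sigma(A)$ in $\Lambda_1$ and $\sigma(B)$ in $\Lambda_0$. This is a planar version of the odd and even integers which give sharpness in the self-adjoint case \cite{M1,M2}. The same arrangement of points occurs in Gaudin's lattice model of a Coulomb gas \cite{Ga}.

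Let $\T=\C/2\pi\mathbb Z[i]$ and $p=\pi(1+i)$. Fourier coefficients, convolutions and $L^1$ norms on $\T$ are taken with respect to $d\xi/4\pi^2$. For $z\in\mathbb Z[i]$ put $e_z(\xi)=e^{i\xi\cdot z}$. We call $x$ \emph{antiperiodic} if $x(\xi+p)=-x(\xi)$. This means precisely that its Fourier coefficients $x_z$ vanish on $\Lambda_0$. The operators $\mathcal D=-2i\bar\partial$ and $\mathcal D^*=-2i\partial$ satisfy $\mathcal De_z=ze_z$ and $\mathcal D^*e_z=\bar ze_z$.

\begin{prop}\label{sections}
Let $x$ be an antiperiodic trigonometric polynomial. There are normal matrices $A_n$ and $B_n$, with spectra in $\Lambda_1$ and $\Lambda_0$, and matrices $X_n$, such that $\Vert X_n\Vert\to\Vert x\Vert_\infty$ and
\[
\Vert A_nX_n-X_nB_n\Vert\le\Vert\mathcal Dx\Vert_\infty,\qquad
\Vert A_n^*X_n-X_nB_n^*\Vert\le\Vert\mathcal D^*x\Vert_\infty .
\]
\end{prop}
\begin{proof}
Let $a$ and $b$ run through the points of $\Lambda_1$ and $\Lambda_0$ of modulus at most $n$. Put $A_n=\operatorname{diag}(a)$, $B_n=\operatorname{diag}(b)$ and $X_n=(x_{a-b})$. Then $X_n$ is a finite section of the operator of multiplication by $x$, acting from the $p$-periodic to the antiperiodic functions in $L^2(\T)$. Since $|x|$ is $p$-periodic, this operator has norm $\Vert x\Vert_\infty$. The sections converge to it strongly, so $\Vert X_n\Vert\to\Vert x\Vert_\infty$.

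The other two matrices have entries $(a-b)x_{a-b}$ and $\overline{(a-b)}\,x_{a-b}$. They are therefore finite sections of multiplication by $\mathcal Dx$ and by $\mathcal D^*x$.
\end{proof}

\begin{prop}\label{elliptic}
The distribution $F=\sum_{z\in\Lambda_1}z^{-1}e_z$ is an elliptic function. It belongs to $L^1(\T)$, and its norm is
\[
c_G:=\frac{\Gamma(\frac18)^2\,\Gamma(\frac38)^2}{4\sqrt{2\pi}\,\Gamma(\frac14)^2}=2.4198\ldots .
\]
\end{prop}
\begin{proof}
We have $\mathcal DF=\sum_{z\in\Lambda_1}e_z=2\pi^2(\delta_0-\delta_p)$, where the Dirac measures are normalised with respect to $d\xi$. Since $\bar\partial(1/\xi)=\pi\delta_0$, the function $G=F/(i\pi)$ is meromorphic on $\T$. Its only poles are simple ones at $0$ and $p$, and its residue at $0$ is one.

The set $\Lambda_1$ is invariant under multiplication by $i$, so $G(i\xi)=-iG(\xi)$. Consequently
\[
G(\xi)=\xi^{-1}+\alpha\xi^3+O(\xi^7)
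\]
for some $\alpha$. It follows that $(G')^2-G^4$ has no pole at $0$. This function is $p$-periodic, so it has no poles at all, and is equal to a constant $\kappa$. If $\kappa$ were zero, $1/G$ would be a non-constant affine function of $\xi$. This is impossible on $\T$, so $\kappa\ne0$.

The map $G$ has degree two, and its Jacobian is $|G'|^2=|G^4+\kappa|$. For $s=0$ and $s=1$, a change of variables gives
\begin{equation}\label{area}
\int_\T|G|^s\,d\xi=2\int_\C\frac{|w|^s}{|w^4+\kappa|}\,dw=2|\kappa|^{(s-2)/4}I_s,
\qquad I_s:=\int_\C\frac{|w|^s}{|w^4-1|}\,dw .
\end{equation}
The case $s=0$ says that $|\kappa|^{-1/4}=\pi\sqrt{2/I_0}$. The case $s=1$ then gives
\[
\Vert F\Vert_{L^1(\T)}=\frac{\pi}{4\pi^2}\int_\T|G|\,d\xi=\frac{I_1}{\sqrt{2I_0}} .
\]

Write $\gamma(t)=\Gamma(t)/\Gamma(1-t)$. The composition formula for Riesz potentials \cite[Chapter V, Section 1]{St} states that, for $r,t>0$ with $r+t<1$,
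\[
\int_\C|h|^{2r-2}|1-h|^{2t-2}\,dh=\pi\gamma(r)\gamma(t)\gamma(1-r-t).
\]
The substitution $h=w^4$ gives $I_s=\frac14\int_\C|h|^{(s-6)/4}|1-h|^{-1}\,dh$. Therefore
\[
I_0=\frac\pi4\gamma(\tfrac14)^2\qquad\text{and}\qquad I_1=\frac\pi4\gamma(\tfrac18)\gamma(\tfrac38).
\]
By the reflection formula,
\[
\gamma(\tfrac14)=\frac{\Gamma(\frac14)^2}{\sqrt2\,\pi}\qquad\text{and}\qquad
\gamma(\tfrac18)\gamma(\tfrac38)=\frac{\Gamma(\frac18)^2\Gamma(\frac38)^2}{2\sqrt2\,\pi^2}.
\]
Substituting these values, we find that $I_1/\sqrt{2I_0}=c_G$.
\end{proof}

\begin{thm}\label{lattice}
If $\sigma(A)\subset\Lambda_1$ and $\sigma(B)\subset\Lambda_0$, then
\[
\Vert X\Vert\le c_G\Vert AX-XB\Vert .
\]
If $M$ and $N$ are bounded normal operators, $S\subset\Lambda_1$ and $T\subset\Lambda_0$, then
\[
\Vert E_M(S)E_N(T)\Vert\le\frac{\pi}{\sqrt2}\Vert M-N\Vert .
\]
Both constants are best possible, even for matrices.
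\end{thm}
\begin{proof}
In the first assertion the spectra are finite and all differences $a-b$ lie in $\Lambda_1$. With $Y=AX-XB$, formula \eqref{orbit} gives
\[
X=\frac1{4\pi^2}\int_\T F(\xi)Y(\xi)\,d\xi .
\]
The inequality now follows from Proposition \ref{elliptic}.

To see that it is sharp, put $y(\xi)=\overline{F(-\xi)}/|F(-\xi)|$, and let $y_k$ be the Fej\'er means of $y$. They are antiperiodic trigonometric polynomials with $\Vert y_k\Vert_\infty\le1$, and they converge weak-$*$ to $y$. The polynomials $x_k=F*y_k$ are antiperiodic and satisfy
\[
\mathcal Dx_k=y_k,\qquad x_k(0)\to\Vert F\Vert_{L^1(\T)}=c_G .
\]
By Proposition \ref{sections}, no constant smaller than $c_G$ is possible.

For the second assertion, take $A$, $B$ and $X$ as in \eqref{twosided}, and define $X(\xi)$ by \eqref{orbit}. Then $X(0)=X$ and $X(p)=-X$. The derivative of $t\mapsto X(tp)$ has norm
\[
\tfrac12\big\Vert\bar p(AX-XB)+p(A^*X-XB^*)\big\Vert\le|p|\,\Vert M-N\Vert .
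\]
Integrating over $[0,1]$ gives $2\Vert X\Vert\le\sqrt2\,\pi\Vert M-N\Vert$.

It remains to show that this is sharp. Using the flat distance on $\T$, put
\[
x(\xi)=\tfrac12\big(\dist[\xi,p]-\dist[\xi,0]\big).
\]
This function is real, antiperiodic and $1$-Lipschitz, and $x(0)=\pi/\sqrt2$. Its Fej\'er means have the first three properties and converge to it uniformly. For a real function, $|\mathcal Dx|=|\mathcal D^*x|=|\nabla x|$. Thus, for every $c<\pi/\sqrt2$, Proposition \ref{sections} supplies matrices with $\sigma(A)\subset\Lambda_1$, $\sigma(B)\subset\Lambda_0$ and
\begin{equation}\label{near}
\Vert X\Vert>c,\qquad\Vert AX-XB\Vert\le1,\qquad\Vert A^*X-XB^*\Vert\le1 .
\end{equation}
We pass to spectral projections by a small rotation; compare \cite{M2}. For $t>0$ let
\[
M=\begin{pmatrix}A&0\\0&B\end{pmatrix},\qquad
K=\begin{pmatrix}0&X\\-X^*&0\end{pmatrix},\qquad
N_t=e^{tK}Me^{-tK}.
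\]
Since $K^*=-K$, the matrix $N_t$ is normal. Moreover,
\[
KM-MK=-\begin{pmatrix}0&AX-XB\\(A^*X-XB^*)^*&0\end{pmatrix},
\]
so \eqref{near} gives $\Vert M-N_t\Vert\le t+O(t^2)$. On the other hand,
\[
\Vert E_M(\Lambda_1)E_{N_t}(\Lambda_0)\Vert=\Vert E_M(\Lambda_1)e^{tK}E_M(\Lambda_0)\Vert=t\Vert X\Vert+O(t^2).
\]
Letting $t\to0$ shows that the best constant is at least $c$.
\end{proof}

Since $\dist[\Lambda_0,\Lambda_1]=1$, Theorems \ref{main} and \ref{lattice} combine to give the following.

\begin{thm}
The best constants in \eqref{syl} and \eqref{proj} satisfy
\[
\frac{\pi}{\sqrt2}\le c_P\le c_S<c_F=2.903887\ldots
\qquad\text{and}\qquad
c_S\ge\frac{\Gamma(\frac18)^2\,\Gamma(\frac38)^2}{4\sqrt{2\pi}\,\Gamma(\frac14)^2}=2.4198\ldots .
\]
\end{thm}

\begin{thebibliography}{99}
\bibitem{Bh} R. Bhatia, \emph{Matrix Analysis}, Graduate Texts in Mathematics 169, Springer, New York, 1997.
\bibitem{BDK} R. Bhatia, C. Davis and P. Koosis, An extremal problem in Fourier analysis with applications to operator theory, \emph{J. Funct. Anal.} 82 (1989), 138--150.
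\bibitem{BDM} R. Bhatia, C. Davis and A. McIntosh, Perturbation of spectral subspaces and solution of linear operator equations, \emph{Linear Algebra Appl.} 52/53 (1983), 45--67.
\bibitem{BR} R. Bhatia and P. Rosenthal, How and why to solve the operator equation $AX-XB=Y$, \emph{Bull. London Math. Soc.} 29 (1997), 1--21.
\bibitem{BORS} A. Bondarenko, J. Ortega-Cerd\`a, D. Radchenko and K. Seip, The H\"ormander--Bernhardsson extremal function, arXiv:2504.05205.
\bibitem{Ga} M. Gaudin, L'isotherme critique d'un plasma sur r\'eseau ($\beta=2$, $d=2$, $n=2$), \emph{J. Physique} 46 (1985), 1027--1042.
\bibitem{HB} L. H\"ormander and B. Bernhardsson, An extension of Bohr's inequality, in \emph{Boundary Value Problems for Partial Differential Equations and Applications}, Masson, Paris, 1993, 179--194.
\bibitem{M1} R. McEachin, A sharp estimate in an operator inequality, \emph{Proc. Amer. Math. Soc.} 115 (1992), 161--165.
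\bibitem{M2} R. McEachin, Closing the gap in a subspace perturbation bound, \emph{Linear Algebra Appl.} 180 (1993), 7--15.
\bibitem{M3} R. McEachin, Analyzing specific cases of an operator inequality, \emph{Linear Algebra Appl.} 208/209 (1994), 343--365.
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\end{thebibliography}
\end{document}
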